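\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\N}{\mathbb{N}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\title{Projection Bounds for Partitions of the Cube into Three Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study partitions of the unit cube into three parts whose projections onto the coordinate planes are all small. Kopparty and Vishvajeet N found a partition in which each of the nine projections has area at most $(\sqrt5-1)/2\approx0.618$, and they left open whether it is optimal. We show that it is not, by giving a partition in which every projection has area at most $(23-\sqrt{17})/32<0.59$. We also prove that every partition into three parts has a projection of area at least $5/9$, improving their lower bound of about $0.526$. As consequences, we obtain bounds for ternary functions of sources with two uniform coordinates and for shadows of three-colored triple systems.
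\end{abstract}

\maketitle

\section{Introduction}

This paper concerns partition versions of the classical inequalities that compare the size of a set with the sizes of its projections. By the Loomis--Whitney inequality~\cite{LW49}, whose entropy counterpart is Shearer's lemma~\cite{CGFS86}, a subset of $[0,1]^3$ of volume $\alpha$ has a projection of area at least $\alpha^{2/3}$ onto some coordinate plane. Hence, if the cube is divided into $c$ parts, some part has a projection of area at least $c^{-2/3}$. The sets that are extremal for this inequality need not fit together, so one can hope for a better bound.

Kopparty and Vishvajeet N~\cite{KV23} introduced this problem in their work on randomness extraction. Let $v_c$ denote the infimum, over all partitions of the cube into $c$ Borel parts, of the largest area among the $3c$ projections. They proved that $v_2=3/4$. For three parts, they proved a lower bound of about $0.526$ and constructed a \emph{golden ratio partition}, which shows that
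\[v_3\leq\frac{\sqrt5-1}{2}\approx0.618.\]
They left open whether this partition is optimal~\cite[Section 7]{KV23}. We are not aware of any later improvement to either bound.

Our first result answers their question in the negative. In Theorem~\ref{thm:upper}, we construct a partition showing that
\begin{equation}\label{eq:introupper}
v_3\leq\frac{23-\sqrt{17}}{32}\approx0.5899.
\end{equation}
Each part is a finite union of boxes, and eight of the nine projections have exactly this area. A special case of the same construction, which lives on a $5\times5\times2$ grid, already gives $v_3\leq3/5$.

Our second result is a new lower bound. In Theorem~\ref{thm:lower}, we prove that
\begin{equation}\label{eq:introlower}
v_3\geq\frac59\approx0.5556.
\end{equation}
Together,~\eqref{eq:introupper} and~\eqref{eq:introlower} shorten the interval known to contain $v_3$ from about $0.092$ to less than $0.035$. We do not determine $v_3$ exactly, and we do not claim that either bound is sharp.

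The lower bound takes most of the work, so we describe its proof here. Regard the parts as colors, and cut the cube into horizontal slices. In each slice, each color is contained in a smallest product set. The side lengths of these three product sets, integrated over all slices, are the areas of the six projections onto the vertical coordinate planes. It would therefore suffice to show that the six side lengths sum to at least $6\cdot\frac59=\frac{10}3$ in every slice.

If the three horizontal projections have area less than $5/9$, this is true for most kinds of slices. It can fail, however, for a slice that consists mainly of two parallel monochromatic strips, where the sum may be as small as $3$. Such slices cannot be ruled out one at a time.

Instead, we use one exceptional slice to constrain all the others. Its strips must lie in the horizontal projections of their colors, and the third color can then fill only a small set of vertical lines. Moreover, both strips run the full length of the slice, so two particular side lengths are as large as possible. We give those two lengths extra weight and show that the weighted inequality holds in \emph{every} slice. Integrating it gives~\eqref{eq:introlower}.

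Studying sections of the cube and counting monochromatic lines are both ideas of~\cite{KV23}. In particular, inequality~\eqref{eq:purecount} below is the kind of count on which their lower bound is based. The classification of slices and the weighting argument are new, as far as we know. The problem is also related to influences of Boolean functions on the solid cube~\cite{KKL88,BKKKL92}, as explained in~\cite{KV23}. After taking complements of the projections, it resembles density problems for triangles in tripartite graphs~\cite{BSTT06} and for rainbow triangles~\cite{ADGMS20}. One step of our construction follows the pattern of the triangle-free examples in the former problem.

\section{Preliminaries}

\subsection{Colorings and Projections}

We write $|\cdot|$ for Lebesgue measure on the line or in the plane. A \emph{coloring} is a Borel map $\chi:[0,1]^3\to\{0,1,2\}$, and its \emph{parts} are the sets $P_i=\chi^{-1}(i)$. Let $\Pi_{XY}$, $\Pi_{XZ}$, and $\Pi_{YZ}$ be the projections onto the coordinate planes, and define
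\[v(\chi)=\max_{i\in\{0,1,2\}}\max\big\{|\Pi_{XY}P_i|,\ |\Pi_{XZ}P_i|,\ |\Pi_{YZ}P_i|\big\}.\]
Thus $v_3=\inf_\chi v(\chi)$. Projections of Borel sets are analytic, so all sets that we measure below are Lebesgue measurable. Whenever the indices $i,j,k$ appear together, they are the three colors in some order.

Fix a coloring $\chi$, and let $v=v(\chi)$. Define
\[A_i=\Pi_{XY}P_i,\qquad T_i=[0,1]^2\setminus(A_j\cup A_k),\qquad t_i=|T_i|.\]
A point belongs to $T_i$ exactly when the whole vertical line above it has color $i$. Every point of the square outside $T_0\cup T_1\cup T_2$ belongs to at least two of the sets $A_i$, and the remaining points belong to one. Therefore,
\begin{equation}\label{eq:purecount}
t_0+t_1+t_2\geq2-|A_0|-|A_1|-|A_2|\geq2-3v.
\end{equation}

\subsection{Slices}

For $z\in[0,1]$, the \emph{slice} at height $z$ is $[0,1]^2\times\{z\}$. Its \emph{columns} are the segments $\{x\}\times[0,1]\times\{z\}$, and its \emph{rows} are the segments $[0,1]\times\{y\}\times\{z\}$. We identify columns with their $x$-coordinates and rows with their $y$-coordinates.

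Let $U_i(z)$ be the set of columns that contain a point of color $i$, and let $V_i(z)$ be the set of rows that do. Define
\[a_i(z)=|U_i(z)|,\qquad b_i(z)=|V_i(z)|,\qquad r_i(z)=a_i(z)b_i(z),\qquad W(z)=\sum_{i=0}^2\big(a_i(z)+b_i(z)\big).\]
The sets $U_i(z)$ and $V_i(z)$ are sections of $\Pi_{XZ}P_i$ and $\Pi_{YZ}P_i$, so Fubini's theorem gives
\begin{equation}\label{eq:fubini}
\int_0^1a_i(z)\,dz\leq v\qquad\text{and}\qquad\int_0^1b_i(z)\,dz\leq v.
\end{equation}

A row or column is \emph{pure} if all of its points have the same color. Let $p_i(z)$ be the measure of the set of pure columns of color $i$, and let $q_i(z)$ be the measure of the set of pure rows of color $i$. We omit the argument $z$ when the slice is clear from context.

Every row of a slice meets every column, so a pure row and a pure column in the same slice have the same color. Consequently, each slice has exactly one of the following types.
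\begin{description}
\item[Type I] The pure lines, if there are any, are all parallel, and the number of colors among them is $0$, $1$, or $3$.
\item[Type II] There are both pure rows and pure columns. They all have one color, which we call the color of the slice.
\item[Type III] The pure lines are all parallel, and exactly two colors occur among them. We call these the colors of the slice.
\end{description}

\section{Combinatorial Lemma}

The following lemma collects the inequalities that hold in individual slices. Its first two parts use the horizontal projections, which are shared by all slices.

\begin{lemma}\label{lem:slices}
Let $\chi$ be a coloring, and let $v=v(\chi)$.
\begin{itemize}
\item[(i)] In every slice, $r_i\geq t_i$ and $r_i+r_j\geq1-v$.
\item[(ii)] For all $z,z'\in[0,1]$, we have $(1-p_i(z))(1-q_i(z'))\geq1-v$. In particular, $p_i(z)\leq v$ and $q_i(z')\leq v$.
\item[(iii)] A slice of type I satisfies $W\geq4-v$. If its pure lines have three colors, then $W\geq4$.
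\item[(iv)] A slice of type II with color $i$ satisfies $a_i=b_i=1$ and
\[W\geq2+2\sqrt{r_j}+2\sqrt{r_k}\geq2+2\sqrt{1-v}.\]
\item[(v)] A slice of type III with colors $i,j$ satisfies $W\geq3+a_k+b_k$. If its pure lines are columns, then $b_i=b_j=1$ and $W\geq4-p_i-p_j+b_k$. If they are rows, then $a_i=a_j=1$ and $W\geq4-q_i-q_j+a_k$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\chi(x,y,z)=i$, then $(x,y)\in U_i(z)\times V_i(z)$. Hence $U_i\times V_i$ contains $T_i$, and $(U_i\times V_i)\cup(U_j\times V_j)$ contains the complement of $A_k$. This proves (i).

If $x$ is a pure column of color $i$ in some slice, then $\{x\}\times[0,1]\subseteq A_i$. The analogous statement holds for rows. The complement of $A_i$ is therefore contained in a product set of measure $(1-p_i(z))(1-q_i(z'))$, which proves (ii).

A line that is not pure contains at least two colors, so
\begin{equation}\label{eq:linecount}
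\sum_{i=0}^2a_i\geq2-\sum_{i=0}^2p_i\qquad\text{and}\qquad\sum_{i=0}^2b_i\geq2-\sum_{i=0}^2q_i.
\end{equation}
Also, a pure column of color $i$ forces $b_i=1$, and a pure row of color $i$ forces $a_i=1$.

If the pure lines of a type I slice have at most one color, then~\eqref{eq:linecount} and (ii) give $W\geq4-v$. If they have three colors, then one of the sums in~\eqref{eq:linecount} equals $3$ and the other is at least $1$. This proves (iii).

In a type II slice with color $i$, we have $W=2+(a_j+b_j)+(a_k+b_k)$. Part (iv) follows from (i) and the inequality of arithmetic and geometric means (AM--GM).

For (v), assume by symmetry that the pure lines are columns. Then $b_i=b_j=1$. No column is pure of color $k$, so every column contains color $i$ or color $j$, and $a_i+a_j\geq1$. This gives the first bound on $W$, and~\eqref{eq:linecount} gives the second.
\end{proof}

\section{Upper Bound for Three Parts}

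Our partition starts with three disjoint, mutually perpendicular rods, one of each color. The complement of the rods consists of two boxes. From each box we cut off a slab of one color, and we divide the rest between the other two colors by a perpendicular cut. This way of covering a box by three cylinders corresponds to a standard triangle-free tripartite graph; compare~\cite{BSTT06}.

\begin{theorem}\label{thm:upper}
There is a coloring $\chi$, each of whose parts is a finite union of axis-parallel boxes, such that
\[v(\chi)=\frac{23-\sqrt{17}}{32}<\frac{\sqrt5-1}{2}.\]
In particular, the golden ratio partition is not optimal.
\end{theorem}

\begin{proof}
We define a coloring $\chi_d$ for each $d\in(0,1/5]$ and then choose $d$.

\paragraph*{Construction}
Divide $[0,1]$ into consecutive intervals $I_1,I_2,I_3,I_4$ with
\[|I_1|=d,\qquad|I_2|=2d,\qquad|I_3|=1-5d,\qquad|I_4|=2d.\]
The color of $(x,y,z)$ is given by the following tables. The interval containing $x$ selects a column of the table, and the interval containing $y$ selects a row.
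\[
\begin{array}{c|cccc}
z<\frac12&I_1&I_2&I_3&I_4\\\hline
I_4&0&0&0&0\\
I_3&0&0&0&0\\
I_2&2&2&2&0\\
I_1&2&2&2&1
\end{array}
\qquad\qquad
\begin{array}{c|cccc}
z\geq\frac12&I_1&I_2&I_3&I_4\\\hline
I_4&0&1&1&1\\
I_3&2&2&1&1\\
I_2&2&2&1&1\\
I_1&2&2&1&1
\end{array}
\]

The side lengths in each half of the cube can be read from the tables:
\[
\begin{array}{c|cccccc}
&a_0&b_0&a_1&b_1&a_2&b_2\\\hline
z<\frac12&1&1-d&2d&d&1-2d&3d\\
z\geq\frac12&d&2d&1-d&1&3d&1-2d
\end{array}
\]
The two entries under each heading sum to $1+d$. Hence each of the six projections $\Pi_{XZ}P_i$ and $\Pi_{YZ}P_i$ has area $(1+d)/2$.

The horizontal projections are
\begin{align*}
A_0&=\big([0,1]\times(I_3\cup I_4)\big)\cup(I_4\times I_2),\\
A_1&=\big((I_3\cup I_4)\times[0,1]\big)\cup(I_2\times I_4),\\
A_2&=\big((I_1\cup I_2\cup I_3)\times(I_1\cup I_2)\big)\cup\big((I_1\cup I_2)\times I_3\big).
\end{align*}
Thus $|A_0|=|A_1|=1-3d+4d^2$ and $|A_2|=6d-21d^2\leq3/7$, so
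\[v(\chi_d)=\max\left\{\frac{1+d}{2},\ 1-3d+4d^2\right\}.\]
The two terms agree when $8d^2-7d+1=0$. Taking $d=(7-\sqrt{17})/16\approx0.1798$ gives $v(\chi_d)=(23-\sqrt{17})/32$.
\end{proof}

When $d=1/5$, the interval $I_3$ disappears and $\chi_d$ is a coloring of the $5\times5\times2$ grid. Six of its projections have area $3/5$, two have area $14/25$, and one has area $9/25$.

\section{Lower Bound for Three Parts}

\begin{theorem}\label{thm:lower}
Every coloring $\chi$ satisfies $v(\chi)\geq5/9$.
\end{theorem}

\begin{proof}
Suppose that $v=v(\chi)<5/9$. By~\eqref{eq:purecount},
\begin{equation}\label{eq:tsum}
t_0+t_1+t_2>\frac13.
\end{equation}
By Lemma~\ref{lem:slices}(i), every slice satisfies
\begin{equation}\label{eq:rsum}
r_i\geq t_i\qquad\text{and}\qquad r_i+r_j>\frac49.
\end{equation}
Lemma~\ref{lem:slices}(ii) and AM--GM give
\begin{equation}\label{eq:cross}
p_i(z)+q_i(z')<\frac23\qquad\text{for all }z,z'\in[0,1].
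\end{equation}
Finally, by parts (iii) and (iv) of that lemma,
\begin{equation}\label{eq:types}
W>\frac{31}{9}\ \text{ in slices of type I},\qquad W>\frac{10}{3}\ \text{ in slices of type II}.
\end{equation}
The proof consists of three claims. The first two bound the quantities $t_i$, and the third is the weighted inequality described in the introduction.

\begin{claim}
For every color $i$,
\begin{equation}\label{eq:quarter}
t_i<\frac14.
\end{equation}
\end{claim}

\begin{proof}
By symmetry, it suffices to rule out $t_0\geq1/4$. In that case, every slice has $r_0\geq1/4$ and hence $a_0+b_0\geq1$. We will show that every slice satisfies
\begin{equation}\label{eq:firstweight}
W+a_0+b_0\geq\frac{40}{9}.
\end{equation}
This is impossible, since by~\eqref{eq:fubini} the left-hand side has integral at most $8v<40/9$.

For slices of type I, and for slices of type II with color $0$, inequality~\eqref{eq:firstweight} is immediate from~\eqref{eq:types}.

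Consider a slice of type II with another color, say $1$. Then
\[W+a_0+b_0\geq2+4\sqrt{r_0}+2\sqrt{r_2}.\]
If $r_0\geq3/8$, this is at least $2+\sqrt6>40/9$. Otherwise,~\eqref{eq:rsum} gives $r_2>5/72>1/16$, and the sum is at least $2+2+1/2>40/9$.

A slice of type III with colors $1,2$ has $W\geq3+a_0+b_0\geq4$, which suffices. It remains to consider a slice of type III with colors $0,j$. By symmetry, assume that its pure lines are columns, so $b_0=1$. A column that is not pure of color $j$ contains color $0$ or color $k$, so $a_0+a_k\geq1-p_j>4/9$. By Lemma~\ref{lem:slices}(v),
\[W+a_0+b_0\geq3+a_k+a_0+1>\frac{40}{9}.\qedhere\]
\end{proof}

\begin{claim}
After permuting the colors and, if necessary, exchanging the $x$- and $y$-axes, there is a height $z^*$ such that
\begin{equation}\label{eq:star}
p_0(z^*)+p_1(z^*)>\frac23,
\end{equation}
and
\begin{equation}\label{eq:tbounds}
t_2<\frac1{36},\qquad t_0>\frac1{18},\qquad t_1>\frac1{18}.
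\end{equation}
\end{claim}

\begin{proof}
By~\eqref{eq:fubini}, the integral of $W$ is less than $10/3$, so $W(z^*)<10/3$ for some $z^*$. By~\eqref{eq:types}, this slice has type III. We may assume that its pure lines are columns with colors $0$ and $1$. Lemma~\ref{lem:slices}(v) now gives~\eqref{eq:star}. It also gives
\[2\sqrt{t_2}\leq a_2(z^*)+b_2(z^*)<\frac13,\]
so $t_2<1/36$. By~\eqref{eq:tsum} and~\eqref{eq:quarter}, both $t_0$ and $t_1$ exceed $\frac13-\frac14-\frac1{36}=\frac1{18}$.
\end{proof}

Everything established so far is symmetric in the colors $0$ and $1$. Define
\[\xi=2\sqrt{t_2}\in\left[0,\tfrac13\right),\qquad\kappa=\frac38(1-3\xi)\in\left(0,\tfrac38\right],\qquad\Phi(z)=b_0(z)+b_1(z).\]

\begin{claim}
Every slice satisfies
\begin{equation}\label{eq:main}
W+\kappa\Phi\geq\frac{10}{3}+\frac{10}{9}\kappa.
\end{equation}
\end{claim}

\begin{proof}
Both sides of~\eqref{eq:main} are affine in $\kappa$. It therefore holds for any slice in which it holds at the two endpoints $0$ and $3/8$, that is, whenever
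\begin{equation}\label{eq:endpoints}
W\geq\frac{10}{3}\qquad\text{and}\qquad W+\frac38\Phi\geq\frac{15}{4}.
\end{equation}
In particular, each of the following conditions implies~\eqref{eq:main}:
\begin{equation}\label{eq:sufficient}
W\geq\frac{15}{4};\qquad\quad W\geq\frac{27}{8}\ \text{ and }\ \Phi\geq1;\qquad\quad W\geq\frac{10}{3}\ \text{ and }\ \Phi\geq\frac{10}{9}.
\end{equation}
Note also that $\Phi\geq1$ unless the slice has a pure row of color $2$. We consider five cases.

\paragraph*{Case 1: The slice has type I}
Here $W>31/9>27/8$. By~\eqref{eq:sufficient} and Lemma~\ref{lem:slices}(iii), we may assume that the slice has pure rows of color $2$ and no other pure lines. Then $a_2=1$, and every column contains color $0$ or color $1$. Let
\[e=a_0+a_1-1\geq0\qquad\text{and}\qquad h=1-q_2=|V_0\cup V_1|>\frac49.\]
By~\eqref{eq:linecount}, $W\geq(2+e)+(1+h)$. To prove~\eqref{eq:endpoints}, it thus suffices to show that
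\[E:=e+h+\frac38\Phi\geq\frac34.\]
As $\Phi\geq h$, this is clear if $h\geq6/11$, so assume that $h<6/11$.

For $i\in\{0,1\}$, let $d_i=h-b_i\geq0$. By~\eqref{eq:rsum},
\begin{equation}\label{eq:area}
(1+e)h-a_0d_0-a_1d_1=r_0+r_1>\frac49.
\end{equation}
Therefore,
\begin{align*}
E&=e+\frac74h-\frac38(d_0+d_1)\\
&\geq\frac74(1+e)h-\frac38(d_0+d_1)\tag{$7h/4<1$}\\
&>\frac79-\sum_{i\in\{0,1\}}d_i\left(\frac38-\frac74a_i\right).\tag{by~\eqref{eq:area}}
\end{align*}
One of $a_0,a_1$ is at least $1/2$, and the corresponding term in this sum is at most $0$. For the other index $i$, inequalities~\eqref{eq:rsum} and~\eqref{eq:tbounds} give $b_i>0$ and $a_i>1/(18b_i)$. Hence
\begin{align*}
d_i\left(\frac38-\frac74a_i\right)&\leq(h-b_i)\left(\frac38-\frac{7}{72b_i}\right)\\
&=\frac{3h}{8}+\frac{7}{72}-\left(\frac{3b_i}{8}+\frac{7h}{72b_i}\right)\\
&\leq\left(\sqrt{\frac{3h}{8}}-\sqrt{\frac{7}{72}}\right)^2.\tag{by AM--GM}
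\end{align*}
Since $4/9<h<6/11$, we have $0.40<\sqrt{3h/8}<0.46$, while $0.31<\sqrt{7/72}<0.32$. The last square is thus less than $1/36$, and $E>\frac79-\frac1{36}=\frac34$.

\paragraph*{Case 2: The slice has type II}
Here $W>10/3$. Suppose first that the color of the slice is $2$. The larger of $r_0,r_1$ exceeds $2/9$ and the smaller exceeds $1/18$, so
\[\left(\sqrt{r_0}+\sqrt{r_1}\right)^2>\frac49+2\sqrt{\frac29\cdot\frac1{18}}=\frac23.\]
By AM--GM,
\[W+\frac38\Phi=2+\sum_{i\in\{0,1\}}\left(a_i+\frac{11}{8}b_i\right)\geq2+\sqrt{\frac{11}{2}}\left(\sqrt{r_0}+\sqrt{r_1}\right)>2+\sqrt{\frac{11}{3}}>\frac{15}{4},\]
which proves~\eqref{eq:endpoints}.

Otherwise, we may assume that the color of the slice is $0$. Then $\Phi=1+b_1\geq1+r_1$. If $r_1\geq1/9$, the third condition in~\eqref{eq:sufficient} holds. If $r_1<1/9$, then $r_2>1/3$, and Lemma~\ref{lem:slices}(iv) gives
\[W\geq2+2\sqrt{\frac1{18}}+2\sqrt{\frac13}>\frac{27}{8},\]
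so the second condition holds.

\paragraph*{Case 3: The slice has type III, with pure columns of colors $0$ and $1$}
Here $\Phi=2$ and $W\geq3+a_2+b_2\geq3+\xi$. We chose $\kappa$ so that $\xi+\frac89\kappa=\frac13$. Hence
\[W+\kappa\Phi\geq3+\xi+2\kappa=\frac{10}{3}+\frac{10}{9}\kappa.\]

\paragraph*{Case 4: The slice has type III, with pure rows of colors $0$ and $1$}
We compare this slice with the slice at height $z^*$. Adding~\eqref{eq:cross} for the colors $0$ and $1$ and using~\eqref{eq:star}, we find that $q_0+q_1<2/3$. By Lemma~\ref{lem:slices}(v),
\begin{equation}\label{eq:rows}
W>\frac{10}{3}+a_2.
\end{equation}
Also, $V_0\cup V_1=[0,1]$, so $\Phi\geq1$. By~\eqref{eq:sufficient}, we may assume that $\Phi<10/9$.

Let $V_0'=V_0\setminus V_1$ and $V_1'=V_1\setminus V_0$. Then $|V_0'|+|V_1'|=2-\Phi>8/9$. By~\eqref{eq:star}, some $i\in\{0,1\}$ satisfies
\[p_i(z^*)+|V_i'|>\frac79.\]
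A row in $V_i'$ contains only the colors $i$ and $2$, so $A_i$ contains every point $(x,y)$ with $x\notin U_2$ and $y\in V_i'$. It also contains every point $(x,y)$ for which $x$ is a pure column of color $i$ at height $z^*$. Consequently,
\[\frac49<1-|A_i|\leq a_2+\big(1-p_i(z^*)\big)\big(1-|V_i'|\big)<a_2+\left(\frac{11}{18}\right)^2.\]
Thus $a_2>23/324>1/24$. Now~\eqref{eq:rows} gives $W>27/8$, and the second condition in~\eqref{eq:sufficient} holds.

\paragraph*{Case 5: The slice has type III, and $2$ is one of its colors}
By symmetry, assume that its colors are $0$ and $2$. Then $W\geq3+a_1+b_1$ and $b_0\geq r_0\geq t_0$, so
\begin{equation}\label{eq:casefive}
W+\kappa\Phi\geq3+a_1+(1+\kappa)b_1+\kappa t_0\geq3+2\sqrt{(1+\kappa)t_1}+\kappa t_0.
\end{equation}
Let $\tau=\frac1{12}-t_2=\frac{1-3\xi^2}{12}>0$. By~\eqref{eq:tsum} and~\eqref{eq:quarter},
\[\tau<t_1<\frac14\qquad\text{and}\qquad t_0>\frac14-(t_1-\tau).\]
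On $(0,1/4]$, the function $t\mapsto2\sqrt{(1+\kappa)t}$ has derivative at least $2$, which exceeds $\kappa$. It follows from~\eqref{eq:casefive} that
\[W+\kappa\Phi\geq3+2\sqrt{(1+\kappa)\tau}+\frac{\kappa}{4}.\]
It remains to check that $2\sqrt{(1+\kappa)\tau}\geq\frac13+\frac{31}{36}\kappa$. Squaring and substituting for $\kappa$ and $\tau$, this becomes
\[\frac{(11-9\xi)(1-3\xi^2)}{24}\geq\frac{(21-31\xi)^2}{1024}.\]
The difference between the two sides, multiplied by $3072$, is
\[85+2754\xi-7107\xi^2+3456\xi^3.\]
For $0\leq\xi\leq1/3$, this is at least $85+385\xi>0$.

These five cases cover all slices, so~\eqref{eq:main} holds.
\end{proof}

Integrating~\eqref{eq:main} over $z$ and applying~\eqref{eq:fubini} gives
\[(6+2\kappa)v\geq\frac{10}{3}+\frac{10}{9}\kappa=\frac59(6+2\kappa).\]
This contradicts $v<5/9$ and completes the proof.
\end{proof}

\section{Bounds for Sources and Shadows}

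We now transfer our bounds to the two discrete settings considered in~\cite{KV23}, using the reductions indicated there. Let $[N]=\{1,\ldots,N\}$. A function $f:[N]^3\to\{0,1,2\}$ determines a coloring $\chi_f$ that is constant on each cell of the $N\times N\times N$ grid. The area of a projection of a part of $\chi_f$ equals the density in $[N]^2$ of the corresponding projection of $f^{-1}(i)$.

A \emph{$2$-where random source} on $[N]^3$ is a random triple in which some two coordinates are jointly uniform on $[N]^2$. The remaining coordinate may depend on them arbitrarily.

\begin{corollary}\label{cor:sources}
Let $N\in\N$ be positive.
\begin{itemize}
\item[(i)] For every $f:[N]^3\to\{0,1,2\}$, there are a $2$-where random source $S$ and a value $i$ such that $\Pr[f(S)=i]\geq5/9$.
\item[(ii)] There is a function $f:[N]^3\to\{0,1,2\}$ such that, for every $2$-where random source $S$ and every value $i$,
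\[\Pr[f(S)=i]\leq\frac{23-\sqrt{17}}{32}+O(1/N).\]
\end{itemize}
\end{corollary}

\begin{proof}
Fix the two coordinates that are uniform. The probability that $f(S)=i$ is at most the density of the projection of $f^{-1}(i)$ onto those coordinates. Equality is attained by choosing the third coordinate so that $f(S)=i$ whenever this is possible. The maximum of $\Pr[f(S)=i]$ over all $S$ and $i$ is therefore $v(\chi_f)$, and (i) follows from Theorem~\ref{thm:lower}.

For (ii), take the coloring of Theorem~\ref{thm:upper} and round the endpoints of its intervals, along with the height $1/2$, to multiples of $1/N$. This increases the area of each projection by at most $O(1/N)$.
\end{proof}

The \emph{shadow} $\partial\mathcal F$ of a family $\mathcal F$ of three-element sets is the family of two-element sets contained in some member of $\mathcal F$.

\begin{corollary}\label{cor:shadows}
If $N\geq3$ and the three-element subsets of $[N]$ are partitioned into families $\mathcal F_0,\mathcal F_1,\mathcal F_2$, then some $i$ satisfies
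\[\#\,\partial\mathcal F_i\geq\frac{5N^2}{18}-\frac N2=\left(\frac59-o(1)\right)\binom N2.\]
\end{corollary}

\begin{proof}
For each $(x,y,z)\in[N]^3$, choose a three-element subset of $[N]$ that contains $x$, $y$, and $z$, and let $f(x,y,z)$ be the index of the family containing it. If a pair with distinct entries belongs to a projection of $f^{-1}(i)$, then its entries form a member of $\partial\mathcal F_i$. Each such projection thus has at most $2\,\#\,\partial\mathcal F_i+N$ elements. By Theorem~\ref{thm:lower}, one of the nine projections has at least $5N^2/9$ elements, which gives the stated bound.
\end{proof}

\end{document}
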